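\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcW}{\mathcal{W}}
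\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Non-uniqueness for Euler systems with sources]{A Short Proof of Non-uniqueness for Compressible Euler Systems with Source Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luo, Xie and Xin constructed infinitely many global admissible weak solutions of the compressible Euler system with a linear source. Their results cover piecewise constant and piecewise Lipschitz densities for anti-symmetric sources, where the solutions take finitely many values, at least locally and for large times. They also cover nearly constant densities for arbitrary sources. We give a short self-contained proof of all three theorems. The velocity is confined from the outset to $n(n+3)/2$ explicit directions. The relaxed constraint set is then a simplex, and the convex integration reduces to one Baire category argument in barycentric coordinates.
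\end{abstract}

\maketitle

\section{Introduction}

A basic question in gas dynamics is whether the energy inequality selects a single weak solution. In several space dimensions it does not. De~Lellis and Sz\'ekelyhidi \cite{DS1,DS2} treated the Euler equations as a differential inclusion and found bounded data with infinitely many admissible solutions. Chiodaroli \cite{Ch} obtained such data for general smooth densities, locally in time, and Feireisl \cite{F1} did so globally in time for densities close to a constant. Riemann data were treated in \cite{CDK}. Luo, Xie and Xin \cite{LXX} then showed that neither damping nor rotation restores uniqueness, and that the solutions can be made to take finitely many values.

Later work has produced general frameworks for convex integration \cite{F2,BMT} and dense sets of data with non-unique solutions \cite{CVY,BM}. Abbatiello and Feireisl \cite{AF} recently extended the finite-states theorem to the full Euler system, quoting the geometric lemma and the convex integration proposition of \cite{LXX}. We know of no proof of that theorem independent of \cite{LXX}. The aim of this paper is to give a short one, which yields the other two theorems of \cite{LXX} as well.

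Let $n\ge2$, and let $\Omega$ be $\R^n$ or $\T^n=\R^n/\mathbb Z^n$. We study
\begin{equation}\label{eq:Euler}
\begin{cases}
\partial_t\rho+\nabla\cdot\m=0,\\
\partial_t\m+\nabla\cdot\dfrac{\m\otimes\m}{\rho}+\nabla p(\rho)=\bB\m
\end{cases}
\end{equation}
in $\Omega\times[0,\infty)$, with initial data
\begin{equation}\label{eq:IC}
(\rho,\m)(\cdot,0)=(\rho_0,\m^\diamond).
\end{equation}
Here $\rho$ is the density, $\m$ is the momentum, $p\in C^1(0,\infty)$ is the pressure, and $\bB$ is a constant $n\times n$ matrix. Damping corresponds to $\bB=-\bI$, and rotation to an anti-symmetric $\bB$. The energy density is
\[
\mathcal E(\rho,\m)=\mcI(\rho)+\frac{|\m|^2}{2\rho},\qquad \mcI(\rho)=\rho\int_1^\rho\frac{p(r)}{r^2}\,dr .
\]
Another lower limit of integration, such as the $0$ used in \cite{LXX}, adds a multiple of $\rho$ to $\mcI$ and does not affect the following definition.

\begin{Definition}[Admissible weak solutions]\label{def:adm}
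A bounded pair $(\rho,\m)$ with $\inf\rho>0$ is an admissible weak solution of \eqref{eq:Euler}--\eqref{eq:IC} if
\begin{gather*}
\int_0^\infty\!\!\int_\Omega(\rho\,\partial_t\varphi+\m\cdot\nabla\varphi)+\int_\Omega\rho_0\varphi(\cdot,0)=0,\\
\int_0^\infty\!\!\int_\Omega\Big(\m\cdot\partial_t\psi+\frac{\m\otimes\m}{\rho}:\nabla\psi+p(\rho)\nabla\cdot\psi+\psi\cdot\bB\m\Big)+\int_\Omega\m^\diamond\cdot\psi(\cdot,0)=0
\end{gather*}
for all $(\varphi,\psi)\in C_c^\infty(\Omega\times[0,\infty);\R\times\R^n)$, and if, whenever $\varphi\ge0$,
\[
\int_0^\infty\!\!\int_\Omega\Big(\mathcal E\,\partial_t\varphi+(\mathcal E+p(\rho))\frac{\m}{\rho}\cdot\nabla\varphi+\frac{\m\cdot\bB\m}{\rho}\varphi\Big)+\int_\Omega\mathcal E(\rho_0,\m^\diamond)\varphi(\cdot,0)\ge0 .
\]
\end{Definition}

Throughout the paper,
\[
N=\frac{n(n+3)}2 .
\]
A function has \emph{exactly $N$ states} in a set if, up to a null set, it takes $N$ values there, each on a subset of positive measure. The three theorems below are Theorems 1--3 of \cite{LXX}. The first two concern anti-symmetric sources.

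\begin{Theorem}\label{thm:finite}
Let $\bB$ be anti-symmetric. Let $\{\Omega_i\}$ be an at most countable family of disjoint non-empty open sets covering $\Omega$ up to a null set. Let $\rho_0=\bar\rho_i$ in $\Omega_i$, where the constants $\bar\rho_i$ satisfy $0<\inf_i\bar\rho_i\le\sup_i\bar\rho_i<\infty$. Then for some $\m^\diamond\in L^\infty(\Omega)$ the problem \eqref{eq:Euler}--\eqref{eq:IC} has infinitely many admissible weak solutions, each with exactly $N$ states in $\Omega_i\times[0,\infty)$ for every $i$.
\end{Theorem}

\begin{Remark}
The statement in \cite{LXX} is that each $\Omega_i$ either is at rest or carries $N$ states, and that the latter happens for at least one $i$. Here it happens for every $i$. The proof also shows that all $N$ states occur in every non-empty open subset of $\Omega_i\times(0,\infty)$.
\end{Remark}

We call a density $\rho_0$ \emph{piecewise Lipschitz} if $\inf\rho_0>0$ and $\rho_0\in W^{1,\infty}(G)$ for some open set $G$ of full measure. This includes the class used in \cite{LXX}.

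\begin{Theorem}\label{thm:density}
Let $\bB$ be anti-symmetric and let $\rho_0$ be piecewise Lipschitz in $\R^n$. Then there are $\m^\diamond\in L^\infty(\R^n)$ and $T_*>0$ for which \eqref{eq:Euler}--\eqref{eq:IC} has infinitely many admissible weak solutions with the following property: almost every point of $\R^n\times(T_*,\infty)$ has a neighborhood in which the solution has exactly $N$ states.
\end{Theorem}

For an arbitrary matrix $\bB$, let
\[
\beta=\max\Big\{0,\ \max_{|\xi|=1}(-\xi\cdot\bB\xi)\Big\}.
\]

\begin{Theorem}\label{thm:source}
Let $\Omega=\T^n$ and $0<\check\rho<\hat\rho$. There are constants $\bar\eps,C>0$, depending only on $n,p,\check\rho,\hat\rho$, with the following property. Suppose that $0<\eps<\bar\eps$ and
\[
\check\rho\le\rho_0\le\hat\rho,\qquad \|(\rho_0-\rho^\sharp,\nabla\rho_0)\|_{L^\infty}\le\eps,\qquad\text{where }\rho^\sharp=\int_{\T^n}\rho_0 .
\]
Then for some $\m^\diamond\in L^\infty(\T^n)$ the problem \eqref{eq:Euler}--\eqref{eq:IC} has infinitely many admissible weak solutions satisfying
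\begin{equation}\label{eq:decay}
\|(\rho-\rho^\sharp,\m)(\cdot,t)\|_{L^\infty}\le\kappa e^{-\beta t},\qquad \kappa=C(1+|\bB|)\eps^{1/4}.
\end{equation}
\end{Theorem}

Let us explain where the proof becomes shorter. In \cite{LXX}, the $N$ states are found from a description of the convex hull of all states, Carath\'eodory's theorem, and a general position argument based on a dimension count. Solutions are then built from laminates of higher order and a stability lemma for convex hulls. One iteration is carried out in space-time, and another on the initial slice. None of these steps is needed here.

We fix $N$ explicit directions whose first and second moments form a basis of the state space. The state at rest with isotropic stress lies on the boundary of the resulting simplex, so it cannot serve as a strict subsolution. However, a matrix that is constant in space has no divergence, and adding a suitable one to the stress moves the state into the interior. We then take the barycentric coordinates $f$ as unknowns. The constraint becomes $|f|=1$, and a single wave exchanging weight between two coordinates increases $|f|^2$ on average. This proves Theorem~\ref{thm:finite}. After rescaling, Theorems~\ref{thm:density} and~\ref{thm:source} follow from one further explicit subsolution, which replaces the Neumann problems and Riccati inequalities of \cite{LXX}.

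Several ingredients are borrowed. The relaxation, the wave directions, and the balancing of pressure by kinetic energy come from \cite{DS1,DS2}. So does the use of the Baire category method for the Euler equations; see \cite{K} for that method in general. Decomposing a stress along fixed directions goes back to Nash \cite{N} and was used for fluids in \cite{DS3}. Non-isotropic stresses appear in the compressible setting in \cite{CVY}. The operator $\mcT$ in Section~\ref{sec:waves} is the inverse divergence of \cite{DS3} composed with $\Delta^2$, and its use to absorb the source is due to \cite{LXX}. The interpolation of the density to its mean is from \cite{F1}, and its version on small cubes is from \cite{LXX}. Obtaining the initial momentum by a shift of time is also a known device; see \cite{CVY} and \cite[Section 4]{AF}. No result of these papers is used without proof.

Section~\ref{sec:sub} introduces the simplex and the subsolutions, and Section~\ref{sec:waves} constructs the waves. Section~\ref{sec:ci} turns subsolutions into admissible solutions. The theorems are proved in Section~\ref{sec:main}.

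\subsection*{Notations}
We write $\be_1,\dots,\be_n$ for the standard basis of $\R^n$, $|\bB|$ for the operator norm, and $z=(x,t)$. The operators $\nabla$ and $\Delta$ act in $x$. Let $Z=\R^n\times\mathbb S^{n\times n}$, where $\mathbb S^{n\times n}$ is the space of symmetric matrices, so that $\dim Z=N$. Let
\[
\Sigma=\Big\{f\in\R^N:\ f_l>0\text{ for all }l,\ \sum_lf_l=1\Big\},
\]
and let $\one_1,\dots,\one_N$ be the vertices of the simplex $\overline\Sigma$. The letter $G$ always denotes an open subset of $\Omega$ of full measure, and $\mcD=G\times(-1,\infty)$. Functions in $W^{1,\infty}(G)$ or $W^{1,\infty}(\mcD)$ are differentiated inside these open sets and may jump across $\partial G$.

\section{Subsolutions}\label{sec:sub}

Let $\omega_1,\dots,\omega_N$ be the $2n+\binom n2=N$ unit vectors
\[
\pm\be_i\quad(1\le i\le n),\qquad \frac{\be_i+\be_j}{\sqrt2}\quad(1\le i<j\le n).
\]
Put $w_l=(\omega_l,\omega_l\otimes\omega_l)\in Z$ and $\mcC=\{\sum_lc_lw_l:\ c_l>0\text{ for all }l\}$.

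\begin{Lemma}\label{lem:cone}
The vectors $w_l$ form a basis of $Z$. There are $\bA\in\mathbb S^{n\times n}$ with $\tr\bA>0$ and $\delta>0$, depending only on $n$, such that for all $a\ge0$ and $g>0$ the ball of radius $\delta g$ about $(0,a\bI+g\bA)$ lies in $\mcC$.
\end{Lemma}

\begin{proof}
The $w_l$ belonging to $\pm\be_i$ span $(\be_i,0)$ and $(0,\be_i\otimes\be_i)$. The remaining ones then give $(0,\be_i\otimes\be_j+\be_j\otimes\be_i)$. So the $N$ vectors span $Z$, and the cone $\mcC$ is open.

Give weight $c_l=1+(n-1)/\sqrt2$ to each direction $-\be_i$, and weight $c_l=1$ to all other directions. Then $\sum_lc_l\omega_l=0$, so $\sum_lc_lw_l=(0,\bA)$ with $\tr\bA=\sum_lc_l>0$. Choose $\delta$ so that $\mcC$ contains the ball of radius $\delta$ about this point. Finally, $(0,\bI)$ is half the sum of the $w_l$ belonging to the directions $\pm\be_i$. Hence $\mcC$ is stable under adding $(0,a\bI)$.
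\end{proof}

\begin{Definition}\label{def:sub}
A bounded triple $(\rho,\bar\m,\bar\bR):\mcD\to\R\times Z$ with $\inf\rho>0$ is a strict subsolution if it is continuous in $\mcD$, solves
\begin{equation}\label{eq:linear}
\partial_t\rho+\nabla\cdot\bar\m=0,\qquad \partial_t\bar\m+\nabla\cdot\big(\bar\bR+p(\rho)\bI\big)=\bB\bar\m
\end{equation}
in the sense of distributions in $\Omega\times(-1,\infty)$, and satisfies
\begin{equation}\label{eq:strict}
q:=\tr\bar\bR>0,\qquad (s\bar\m,\bar\bR)\in\mcC\quad\text{in }\mcD,\qquad\text{where }s:=\sqrt{q/\rho}.
\end{equation}
\end{Definition}

Given a strict subsolution and $z\in\mcD$, define $M=M_z:\R^N\to Z$ by
\[
Mf=\sum_{l=1}^Nf_l\,\big(\rho s\,\omega_l,\ \rho s^2\,\omega_l\otimes\omega_l\big).
\]
By Lemma~\ref{lem:cone} this is an isomorphism. It is bounded and continuous as a function of $z$, and the matrix part of $Mf$ has trace $q\sum_lf_l$. Thus \eqref{eq:strict} says that
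\[
(\bar\m,\bar\bR)=M\bar f\quad\text{for a continuous map }\bar f:\mcD\to\Sigma .
\]
At the vertices we recover the nonlinearity of \eqref{eq:Euler}:
\begin{equation}\label{eq:vertex}
(\m,\bR)=M\one_l\quad\Longrightarrow\quad \m=\rho s\,\omega_l,\qquad \bR=\frac{\m\otimes\m}{\rho}.
\end{equation}

\section{Localized Plane Waves}\label{sec:waves}

For an open space-time set $\mcO$, let $\mcW(\mcO)$ be the linear space of all $(\tilde\m,\bU)\in C_c^\infty(\mcO;Z)$ such that
\[
\tr\bU=0,\qquad\nabla\cdot\tilde\m=0,\qquad\partial_t\tilde\m+\nabla\cdot\bU=\bB\tilde\m .
\]
Adding such a pair to $(\bar\m,\bar\bR)$ changes neither \eqref{eq:linear} nor $q$. For a vector field $\bv$, define the symmetric matrix field
\[
\mcT\bv=\Delta\big(\nabla\bv+(\nabla\bv)^T\big)-\frac1{n-1}\Delta(\nabla\cdot\bv)\,\bI-\frac{n-2}{n-1}\nabla^2(\nabla\cdot\bv).
\]
Since $\frac n{n-1}+\frac{n-2}{n-1}=2$ and $\frac1{n-1}+\frac{n-2}{n-1}=1$, we have
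\begin{equation}\label{eq:T}
\tr\mcT\bv=0,\qquad\nabla\cdot\mcT\bv=\Delta^2\bv .
\end{equation}

\begin{Lemma}\label{lem:wave}
Let $\bu\ne\bu'$ be vectors of equal length, and let $\bar w$ be a multiple of $(\bu-\bu',\bu\otimes\bu-\bu'\otimes\bu')$. Let $\mcO\subset\R^{n+1}$ be a ball and $\phi\in C_c^\infty(\mcO)$. Then there are a non-zero linear function $\theta(x,t)$ and waves $\tilde w_\lambda\in\mcW(\mcO)$ such that
\[
\tilde w_\lambda-\phi\cos(\lambda\theta)\,\bar w\to0\quad\text{uniformly as }\lambda\to\infty .
\]
\end{Lemma}

\begin{proof}
By linearity we may assume that the multiple is $1$. The vector $\bc=\bu-\bu'$ is orthogonal to $\bu+\bu'$. As $n\ge2$, we can write $\bu+\bu'=2\sigma\xi$ with $\sigma\ge0$, $|\xi|=1$ and $\xi\cdot\bc=0$. Then $\bar w=(\bc,\sigma(\bc\otimes\xi+\xi\otimes\bc))$. Set
\begin{gather*}
\theta=\xi\cdot x-\sigma t,\qquad\psi=\lambda^{-5}\phi\sin(\lambda\theta),\qquad\bv=(\xi\cdot\nabla\psi)\,\bc-(\bc\cdot\nabla\psi)\,\xi,\\
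\tilde w_\lambda=\big(\Delta^2\bv,\ \mcT(\bB\bv-\partial_t\bv)\big).
\end{gather*}
We have $\nabla\cdot\bv=0$, so \eqref{eq:T} gives $\tilde w_\lambda\in\mcW(\mcO)$.

The term containing $\bB$ involves only four derivatives of $\psi$, and is therefore $O(\lambda^{-1})$. The other terms involve five. Up to $O(\lambda^{-1})$, they are computed by replacing $(\nabla,\partial_t)$ with $(\xi,-\sigma)$ and $\psi$ with $\phi\cos(\lambda\theta)$. Because $|\xi|=1$ and $\xi\cdot\bc=0$, the result is $\phi\cos(\lambda\theta)\,(\bc,\sigma(\bc\otimes\xi+\xi\otimes\bc))$.
\end{proof}

\section{Convex Integration}\label{sec:ci}

Fix a strict subsolution, with $M$ and $\bar f$ as in Section~\ref{sec:sub}.

\begin{Proposition}\label{prop:ci}
Let $\mcO\subset\mcD$ be open and non-empty. There are infinitely many measurable maps $f:\mcO\to\{\one_1,\dots,\one_N\}$ such that
\begin{enumerate}
\item $M(f-\bar f)$ is the weak-$*$ limit in $L^\infty$ of a sequence in $\mcW(\mcO)$;
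\item $f$ has exactly $N$ states in every non-empty open subset of $\mcO$.
\end{enumerate}
\end{Proposition}

Let $\mu$ be a probability measure on $\mcO$ with a positive density, and put
\[
X_0=\{f:\mcO\to\Sigma\ :\ M(f-\bar f)\in\mcW(\mcO)\}.
\]
The elements of $X_0$ are continuous, and $\bar f\in X_0$. Let $X$ be the weak closure of $X_0$ in $L^2(\mu;\R^N)$. It is compact and metrizable, and its elements take values in $\overline\Sigma$ almost everywhere. On $X$, weak convergence is the same as weak-$*$ convergence in $L^\infty$. Hence every $f\in X$ satisfies (1). The functional
\[
J(f)=\int(1-|f|^2)\,d\mu\ge0
\]
is upper semicontinuous on $X$. It vanishes exactly when $f$ is almost everywhere a vertex, because
\begin{equation}\label{eq:defect}
1-|f|^2=\sum_{k\ne l}f_kf_l\quad\text{on }\overline\Sigma .
\end{equation}

\begin{Lemma}\label{lem:step}
For every $f\in X_0$ there are $f^\lambda\in X_0$, defined for large $\lambda$, such that
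\[
f^\lambda\rightharpoonup f\qquad\text{and}\qquad\lim_{\lambda\to\infty}J(f^\lambda)\le J(f)-\frac{J(f)^2}{4N^4}.
\]
\end{Lemma}

\begin{proof}
Let $\alpha=(1-|f|^2)/N^2>0$ and fix $z_0\in\mcO$. By \eqref{eq:defect} there are $k\ne l$ with $\alpha\le f_kf_l<\min(f_k,f_l)$ at $z_0$. Set
\[
\bar w=\alpha(z_0)M_{z_0}(\one_k-\one_l),\qquad d(z)=M_z^{-1}\bar w .
\]
The vector $\bar w$ has the form required in Lemma~\ref{lem:wave}, with $\bu=s(z_0)\omega_k$ and $\bu'=s(z_0)\omega_l$. Its matrix part is trace-free, so the coordinates of $d(z)$ sum to zero. The conditions
\begin{equation}\label{eq:room}
f\pm d\in\Sigma,\qquad|d|>\alpha
\end{equation}
hold at $z_0$, where $d=\alpha(\one_k-\one_l)$. By continuity they hold on all sufficiently small closed balls centered at $z_0$.

Vitali's covering theorem now gives finitely many disjoint such balls $\overline{\mcO_j}\subset\mcO$, with associated $\bar w_j$ and $d_j$, and cut-off functions $\phi_j\in C_c^\infty(\mcO_j;[0,1])$, for which
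\[
\sum_j\int\phi_j^2\alpha^2\,d\mu\ge\frac12\int\alpha^2\,d\mu .
\]
Take $\tilde w_{j,\lambda}\in\mcW(\mcO_j)$ from Lemma~\ref{lem:wave}, and put $f^\lambda=f+M^{-1}\sum_j\tilde w_{j,\lambda}$. The coordinates of $f^\lambda$ sum to one, and
\[
f^\lambda=f+\phi_j\cos(\lambda\theta_j)\,d_j+o(1)\quad\text{uniformly in }\mcO_j .
\]
The main term lies on the segment between $f-d_j$ and $f+d_j$. By \eqref{eq:room} it stays in a fixed compact subset of $\Sigma$, so $f^\lambda\in X_0$ for large $\lambda$. Since $\cos(\lambda\theta_j)\rightharpoonup0$ and $\cos^2(\lambda\theta_j)\rightharpoonup\frac12$, we obtain $f^\lambda\rightharpoonup f$ and
\[
J(f)-\lim_{\lambda\to\infty}J(f^\lambda)=\frac12\sum_j\int\phi_j^2|d_j|^2\,d\mu\ge\frac14\int\alpha^2\,d\mu\ge\frac{J(f)^2}{4N^4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ci}]
Let $\mathcal U\subset X$ be open and non-empty, and let $\iota$ be the infimum of $J$ on $\mathcal U\cap X_0$. Applying Lemma~\ref{lem:step} along a minimizing sequence gives $\iota\le\iota-\iota^2/(4N^4)$, so $\iota=0$. Hence the open sets $\{J<1/k\}$, $k\in\mathbb N$, are dense in $X$.

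For $1\le l\le N$ and $\mcO'$ in a countable base of non-empty open subsets of $\mcO$, the set $\{f\in X:\int_{\mcO'}f_l\,d\mu>0\}$ is also open. It is dense because it contains $X_0$.

By Baire's theorem, the intersection $Y$ of all these sets is dense in $X$. Its elements are vertex-valued and satisfy (1) and (2). Since $\bar f\notin Y$, the dense set $Y$ is not closed, and is therefore infinite.
\end{proof}

All the maps $f$ just found have the same energy density. Admissibility can thus be tested on the subsolution.

\begin{Corollary}\label{cor:adm}
Let $(\rho,\bar\m,\bar\bR)$ be a strict subsolution with $\rho,q\in W^{1,\infty}(\mcD)$ and $\rho(\cdot,t)=\rho_0$ for $t\le0$. Put $E=\mcI(\rho)+q/2$ and $H=(E+p(\rho))/\rho$. Assume that
\begin{equation}\label{eq:flux}
\int_\mcD\bar\m\cdot\nabla\zeta=\int_\mcD\zeta\,\partial_t\rho
\end{equation}
for all $\zeta\in W^{1,\infty}(\mcD)$ vanishing outside a bounded set, and that
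\begin{equation}\label{eq:energy}
\partial_tE-H\partial_t\rho+\rho s|\nabla H|+\beta q\le0\quad\text{a.e. in }\mcD .
\end{equation}
Then there are $t_0\in(-1,0)$, $\m^\diamond\in L^\infty(\Omega)$, and infinitely many admissible weak solutions of \eqref{eq:Euler}--\eqref{eq:IC} of the form $(\rho,\m)(x,t+t_0)$. For each of them, $\m/(\rho s)$ has exactly the $N$ states $\omega_1,\dots,\omega_N$ in every non-empty open subset of $\mcD$.
\end{Corollary}

\begin{proof}
Apply Proposition~\ref{prop:ci} in $G\times(-1,0)$ and fix one map $f$ there. Extend it by any of the infinitely many maps given by Proposition~\ref{prop:ci} in $G\times(0,\infty)$, and put $(\m,\bR)=Mf$. Different extensions give different $\m$. The pair $(\m-\bar\m,\bR-\bar\bR)$ is a weak-$*$ limit of elements of $\mcW(\mcD)$. By \eqref{eq:linear} and \eqref{eq:vertex}, $(\rho,\m)$ solves \eqref{eq:Euler} in $\Omega\times(-1,\infty)$, and it has the asserted states. Moreover $|\m|=\rho s$, so its energy density is $E$ and its energy flux is $H\m$.

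A divergence-free field in $C_c^\infty(\mcD)$ is orthogonal to $\nabla\zeta\in L^1(\mcD)$ for every $\zeta$ as in \eqref{eq:flux}. This passes to weak-$*$ limits, so \eqref{eq:flux} holds with $\m$ in place of $\bar\m$. Take $\zeta=H\varphi$ with $0\le\varphi\in C_c^\infty(\Omega\times(-1,\infty))$. Using $-\m\cdot\bB\m/\rho\le\beta q$ and \eqref{eq:energy}, we find
\begin{multline*}
\int_\mcD\Big(E\,\partial_t\varphi+H\m\cdot\nabla\varphi+\frac{\m\cdot\bB\m}{\rho}\varphi\Big)\\
=-\int_\mcD\varphi\Big(\partial_tE-H\partial_t\rho+\m\cdot\nabla H-\frac{\m\cdot\bB\m}{\rho}\Big)\ge0 .
\end{multline*}

Finally, let $t_0\in(-1,0)$ be a Lebesgue point of $t\mapsto\m(\cdot,t)\in L^1_{\rm loc}(\Omega)$, and set $\m^\diamond=\m(\cdot,t_0)$. These choices do not depend on the extension of $f$. In the equations and in the last inequality, multiply the test functions by $\min\{1,(t-t_0)_+/\eta\}$ and let $\eta\downarrow0$. Since $\m$ is bounded and $\rho=\rho_0$ near $t_0$, the terms in which this factor is differentiated converge to the initial terms of Definition~\ref{def:adm} at time $t_0$. Translating $t_0$ to $0$ completes the proof.
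\end{proof}

\begin{Remark}
These solutions agree on an initial time interval, which the theorems allow. Non-uniqueness on arbitrarily short intervals needs only a finer partition. Split $G$, up to a null set, into disjoint non-empty open sets $G_1,G_2,\dots$. Apply Proposition~\ref{prop:ci} in each set $G_k\times(j2^{-k},(j+1)2^{-k})\subset\mcD$, and then choose $t_0$. For any $\tau>0$, one of these sets has its closure in $\{t_0<t<t_0+\tau\}$, and $f$ can be changed there in infinitely many ways.
\end{Remark}

\section{Proof of the Main Results}\label{sec:main}

\subsection{Construction of finite-states solutions}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $G=\bigcup_i\Omega_i$ and $\chi=\sup_ip(\bar\rho_i)$, and take
\[
\rho=\rho_0,\qquad\bar\m=0,\qquad\bar\bR=(\chi-p(\rho_0))\bI+\bA .
\]
Then $\bar\bR+p(\rho)\bI$ is constant, so \eqref{eq:linear} holds, and Lemma~\ref{lem:cone} gives \eqref{eq:strict}. The functions $\rho$ and $q$ are constant in each $\Omega_i\times(-1,\infty)$, and $\beta=0$. Hence every term in \eqref{eq:flux} and \eqref{eq:energy} vanishes. Corollary~\ref{cor:adm} gives infinitely many admissible solutions. In $\Omega_i\times[0,\infty)$ their states are exactly $(\bar\rho_i,\bar\rho_is_i\omega_l)$, $1\le l\le N$, where $s_i>0$ is the value of $s$ there.
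\end{proof}

\subsection{Construction of solutions with a general source}\label{sec:source}

The subsolution built here also serves for Theorem~\ref{thm:density}, so we treat two cases together.
\begin{enumerate}
\item[(a)] $\Omega=G=\T^n$. There is one \emph{cell}, the torus, which we identify with the unit cube.
\item[(b)] $\Omega=\R^n$ and $\beta=0$. The set $G$ is a disjoint union of open cubes with sides parallel to the axes, the \emph{cells}. The side $r$ of a cell satisfies $r\le(1+|x|)^{-n-1}$ at each of its points $x$.
\end{enumerate}
In both cases we assume that $\rho_0\in W^{1,\infty}(G)$ and
\begin{equation}\label{eq:small}
|\bB|\le1,\qquad\check\rho\le\rho_0\le\hat\rho,\qquad|\nabla\rho_0|\le\eps\le1\quad\text{in }G .
\end{equation}
Let $\rho^\sharp$ be the function equal on each cell to the mean of $\rho_0$ over that cell. Constants, including those in $O(\cdot)$, depend only on $n,\check\rho,\hat\rho$ and an upper bound for the $C^1$ norms of $p$ and $\mcI$ on $[\check\rho,\hat\rho]$. In particular, $\rho_0-\rho^\sharp=O(\eps)$.

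\begin{Lemma}\label{lem:potentials}
There are a vector field $\bb$ and symmetric trace-free matrix fields $\bV_0,\bV_1$, all continuous in $G$ and uniformly $O(\eps)$, such that $\nabla\cdot\bV_0=\bb$ and $\nabla\cdot\bV_1=\bB\bb$ in $\Omega$, and
\begin{equation}\label{eq:b}
\int_G\bb\cdot\nabla\zeta=\int_G(\rho_0-\rho^\sharp)\zeta
\end{equation}
for all $\zeta\in W^{1,\infty}(G)$ vanishing outside a bounded set.
\end{Lemma}

\begin{proof}
On a cell $\prod_i(y_i,y_i+r)$, let $\rho^{(i)}$ be the mean of $\rho_0$ over the variables $x_1,\dots,x_i$. Thus $\rho^{(0)}=\rho_0$ and $\rho^{(n)}=\rho^\sharp$. Put
\[
b_i=\int_{y_i}^{x_i}\big(\rho^{(i)}-\rho^{(i-1)}\big)\,dx_i .
\]
Then $\bb$ is Lipschitz in the cell, $|b_i|\le\eps r^2$, and $\nabla\cdot\bb=\rho^\sharp-\rho_0$. Also $b_i$ vanishes on the two faces normal to $\be_i$. Integrating by parts in each cell gives \eqref{eq:b}. In case (a), $\bb$ is periodic and we subtract its mean, which does not affect \eqref{eq:b}. In case (b), $|\bb|\le C\eps(1+|x|)^{-n-1}$. In both cases $\|\bb\|_{L^1}+\|\bb\|_{L^\infty}=O(\eps)$.

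Let $\Gamma$ be the fundamental solution of $\Delta^2$ on $\R^n$, or its Green function on $\T^n$. The third derivatives of $\Gamma$ are $O(|x|^{1-n})$, and so belong to $L^1+L^\infty$. Define $\bV_0=\mcT(\Gamma*\bb)$ and $\bV_1=\mcT(\Gamma*\bB\bb)$, with the three derivatives placed on $\Gamma$. These convolutions are continuous and $O(\eps)$. By \eqref{eq:T} they are trace-free and have the stated divergences.
\end{proof}

Fix a smooth function $h:\R\to[0,1]$ with $h=1$ for $t\le0$ and $h=0$ for $t\ge1$. Set
\[
\chi=\sup p(\rho^\sharp),\qquad g(t)=\sqrt\eps\,\big(1+(1-t)_+\big)e^{-2\beta t},
\]
and define
\begin{equation}\label{eq:ansatz}
\begin{gathered}
\rho=\rho^\sharp+h(t)(\rho_0-\rho^\sharp),\qquad\bar\m=h'(t)\bb,\\
\bar\bR=(\chi-p(\rho))\bI+g(t)\bA+h'(t)\bV_1-h''(t)\bV_0 .
\end{gathered}
\end{equation}

\begin{Lemma}\label{lem:ansatz}
There is a constant $\bar\eps>0$ such that, for $0<\eps\le\bar\eps$, the triple \eqref{eq:ansatz} satisfies the hypotheses of Corollary~\ref{cor:adm}.
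\end{Lemma}

\begin{proof}
Identity \eqref{eq:b} gives \eqref{eq:flux}, and with it the first equation in \eqref{eq:linear}. The second equation reads $h''\bb+h'\bB\bb-h''\bb=\bB\bar\m$. Clearly $\check\rho\le\rho\le\hat\rho$, and $\rho=\rho_0$ for $t\le0$. Both $\rho$ and
\begin{equation}\label{eq:q}
q=n(\chi-p(\rho))+g\tr\bA
\end{equation}
belong to $W^{1,\infty}(\mcD)$.

In the rest of the proof, \emph{every term written $O(\eps)$ vanishes identically for $t>1$}. Since $\beta\le|\bB|\le1$, we have $g\le C$, and
\begin{equation}\label{eq:g}
g\ge e^{-2}\sqrt\eps,\qquad g'+2\beta g\le-e^{-2}\sqrt\eps\qquad\text{for }-1<t<1 .
\end{equation}
For $t>1$ we have $g>0$ and $g'+2\beta g=0$.

Put $a=\chi-p(\rho^\sharp)\ge0$. Then $\bar\bR=a\bI+g\bA+O(\eps)$. For small $\eps$, \eqref{eq:g} therefore gives $0<q\le C$, and so $s\bar\m=O(\eps)$. By \eqref{eq:g} again, $(s\bar\m,\bar\bR)$ lies within distance less than $\delta g$ of $(0,a\bI+g\bA)$ when $\eps$ is small. Lemma~\ref{lem:cone} yields \eqref{eq:strict}.

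By \eqref{eq:q}, $E$ and $H$ are $C^1$ functions of $\rho$ and $g(t)$. Also $\partial_t\rho$ and $\nabla\rho$ are $O(\eps)$. Finally $\beta a=0$, because $a=0$ in case (a) and $\beta=0$ in case (b). Hence
\[
\partial_tE-H\partial_t\rho+\rho s|\nabla H|+\beta q=\tfrac12(g'+2\beta g)\tr\bA+O(\eps).
\]
For small $\eps$ the right side is negative when $t<1$, by \eqref{eq:g}, and it is zero when $t>1$. This is \eqref{eq:energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:source}]
Suppose first that $|\bB|\le1$. Lemma~\ref{lem:ansatz} in case (a) and Corollary~\ref{cor:adm} give infinitely many admissible solutions. Here $\chi=p(\rho^\sharp)$, and $\rho-\rho^\sharp$ is $O(\eps)$ and vanishes for $t\ge1$. So \eqref{eq:q} gives $q\le C\sqrt\eps\,e^{-2\beta t}$. As $|\m|=\sqrt{\rho q}$, it follows that
\[
|(\rho-\rho^\sharp,\m)|\le C\eps^{1/4}e^{-\beta t}\quad\text{a.e.}
\]
The shift by $t_0$ costs at most a factor $e$. This proves \eqref{eq:decay} for almost every $t$, and hence for every $t$ if we take the weakly continuous representative of the solution.

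For general $\bB$, let $\Lambda=1+|\bB|$. If $(\rho,\m)$ is an admissible solution for the pressure $\Lambda^{-2}p$ and the matrix $\Lambda^{-1}\bB$, then $(\rho,\Lambda\m)(x,\Lambda t)$ is one for $p$ and $\bB$. Passing from $p$ to $\Lambda^{-2}p$ does not increase the norms of $p$ and $\mcI$, so the first part applies with the same $\bar\eps$ and $C$. Its decay rate $\beta/\Lambda$ becomes $\beta$ in the original time variable, and we obtain \eqref{eq:decay}.
\end{proof}

\subsection{Construction of solutions with a general density}

\begin{proof}[Proof of Theorem \ref{thm:density}]
If $(\rho,\m)$ is an admissible solution for the matrix $\ell\bB$ with initial density $\rho_0(\ell x)$, then $(\rho,\m)(x/\ell,t/\ell)$ is one for $\bB$ with initial density $\rho_0$. Taking $\ell>0$ small, we may thus assume \eqref{eq:small} with $\eps=\bar\eps$.

Up to a null set, $G$ is a countable disjoint union of open dyadic cubes. After subdividing each of them finitely many times, we are in case (b) of Section~\ref{sec:source}. Lemma~\ref{lem:ansatz} and Corollary~\ref{cor:adm} give infinitely many admissible solutions. Since $\beta=0$, the functions $\rho$ and $s$ are constant in $Q\times(1,\infty)$ for every cell $Q$. After the shift by $t_0$, each solution therefore has exactly $N$ states in every $Q\times(2,\infty)$. In the original variables this proves the theorem with $T_*=2\ell$.
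\end{proof}

\end{document}
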